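\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\re}{Re}

\title{The Gamma conjecture for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

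\begin{document}

\begin{abstract}
For $W$ an invertible polynomial with Berglund--H\"ubsch transpose $W^T$, we
prove that the Gamma integral structure given by the maximally graded matrix
factorizations of $W$ is the Milnor lattice of $W^T$. The proof treats Fermat,
chain and loop polynomials uniformly, and gives an exact period formula in every
sector, narrow or broad. We deduce the same result for the equivariant
topological $K$-theory of $W$.
\end{abstract}

\maketitle
\tableofcontents

The differential equations on the $B$-side of mirror symmetry have a natural
lattice of solutions, obtained by integrating over cycles. Iritani \cite{Ir} and
Katzarkov--Kontsevich--Pantev \cite{KKP} proposed that the matching lattice on
the $A$-side comes from $K$-theory, through a Chern character corrected by the
Gamma function. The assertion that the two lattices agree is the
mirror-symmetric \emph{Gamma conjecture}. Chiodo--Iritani--Ruan \cite{CIR}
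defined the corresponding $A$-side lattice for a Landau--Ginzburg orbifold, using
matrix factorizations in place of vector bundles.

The simplest instance is an integral of Euler. Let $0<k<a$, and let $\gamma$ be
the contour which comes in from infinity along the ray of argument $2\pi/a$ and
leaves along the positive real axis. Then
\[
\int_\gamma e^{-y^a}y^k\,\frac{dy}{y}
=\frac1a\,\Gamma\Bigl(\frac ka\Bigr)\bigl(1-e^{2\pi \ii k/a}\bigr),
\qquad \ii=\sqrt{-1}.
\]
The last factor is a component of the equivariant Chern character of the
factorization $x\cdot x^{a-1}$ of $x^a$.

In this paper we extend this identity to all invertible polynomials, and show
that it matches the two lattices exactly.

\subsection{Invertible polynomials}\label{ss:inv}
Let $[n]=\{1,\dots,n\}$. Fix integers $a_1,\dots,a_n\geq2$ and an injective map
$p$, without fixed points, from a subset of $[n]$ to $[n]$. Set
\[
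W=\sum_{i=1}^n m_i,\quad m_i=x_i^{a_i}x_{p(i)},\qquad\qquad
W^T=\sum_{j=1}^n w_j,\quad w_j=y_j^{a_j}y_{p^{-1}(j)}.
\]
Here and below, a factor or summand with an undefined index is omitted. The
directed graph with edges $i\to p(i)$ is a disjoint union of \emph{chains} and
\emph{loops}, and an isolated vertex is a Fermat summand. By Kreuzer--Skarke
\cite{KS}, every invertible polynomial with no monomial $x_ix_j$, $i\neq j$, has
this form after rescaling and renumbering the variables. The polynomial $W^T$ is
the transpose of Berglund--H\"ubsch \cite{BH}.

Let $A$ be the exponent matrix, so that $(A\theta)_i=a_i\theta_i+\theta_{p(i)}$.
Write $\ee(t)=e^{2\pi\ii t}$, applied coordinatewise to vectors. The maximal group
of diagonal symmetries of $W$ is
\[
G=\{\ee(\theta): A\theta\in\ZZ^n\},\qquad |G|=\det A .
\]
Let $\MF(W)$ denote the homotopy category of matrix factorizations of $W$ which
are equivariant for
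\[
\wt G=\{t\in(\CC^*)^n: m_1(t)=\dots=m_n(t)\}.
\]
The \emph{Milnor lattice} of $W^T$ is
\[
H(W^T)=H_n\bigl(\CC^n,\{\re W^T>0\};\ZZ\bigr).
\]

For $g\in G$ let $F_g=\{j:g_j=1\}$. The sector $g$ is \emph{narrow} if $F_g$ is
empty and \emph{broad} otherwise. Let $\cc B$ be the set of pairs $(g,M)$, where
$g\in G$ and $M$ is a subset of the domain of $p$ with $F_g=M\sqcup p(M)$. This
set indexes the standard basis of the state space of $(W,G)$, so a matrix
factorization $\cc E$ has Chern character components $\ch_{g,M}(\cc E)\in\CC$.
These are recalled in Section~\ref{s:MF}.

To $(g,M)\in\cc B$ we attach the vector $\theta\in[0,1]^n$ determined by
\begin{equation}\label{e:theta}
\ee(\theta)=g,\qquad \theta_j=0\ \text{ for }j\in M,\qquad
\theta_j=1\ \text{ for }j\in p(M).
\end{equation}
The entries of $k=A\theta$ are positive integers, and we define
\[
\omega_{g,M}=y_1^{k_1-1}\cdots y_n^{k_n-1}\,dy_1\wedge\dots\wedge dy_n .
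\]
The assignment $(g,M)\mapsto\omega_{g,M}$ is a normalization of the mirror map of
Kreuzer and Krawitz \cite{Kre,Kra}.

\subsection{Results}
Our main result is the following.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:intro}
There is a unique isomorphism of abelian groups
\[
\mir\colon K_0(\MF(W))\to H(W^T)
\]
such that, for every matrix factorization $\cc E$ and every $(g,M)\in\cc B$,
\begin{equation}\label{e:main}
\int_{\mir(\cc E)}e^{-W^T}\omega_{g,M}
=\frac{(2\pi\ii)^{|F_g|/2}}{|G|}\prod_{j\notin F_g}\Gamma(\theta_j)\cdot
\ch_{g,M}(\cc E).
\end{equation}
\end{theorem}

The isomorphism takes twisting by characters to the action of the diagonal
symmetries of $W^T$. In particular it takes twisting by the canonical bundle to
the classical monodromy.

For the proof we find generators on both sides, indexed by the coordinate
subspaces on which $W$ vanishes. On the $A$-side these are Koszul factorizations.
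On the $B$-side they are explicit cubes in the unit polydisc, swept out by arcs
and chords. Stokes' theorem converts an exponential integral into a product of
Gamma values times the integral of a monomial over such a cube. The latter
integral is elementary, and is the Chern character up to an explicit factor.

\subsection{$K$-theory}
Milanov--Zha \cite{MZ} describe the $A$-side lattice topologically, by means of
the equivariant relative $K$-group
\[
\cc K^0_G(W)=K^0_G\bigl(\CC^n,\{\re W<0\}\bigr).
\]
In Section~\ref{s:top} we show that the natural map
$K_0(\MF(W))\to\cc K^0_G(W)$ is an isomorphism. Theorem~\ref{t:intro} therefore
holds in their setting as well (Corollary~\ref{c:top}).

\subsection{Relation to other works}
Chiodo--Iritani--Ruan \cite{CIR} introduced the Gamma integral structure of a
Landau--Ginzburg orbifold and studied it in the Calabi--Yau case. Milanov--Zha
\cite{MZ} identified the Milnor lattice with a relative $K$-group for the simple
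singularities, which raises the same question for every invertible polynomial.
Otani--Takahashi \cite{OT} proved the matrix factorization version for chain
polynomials. To our knowledge the case of loops, and hence the general case, has
been open. Our proof does not use these results. We consider only the maximal
group $G$, and we do not discuss the Euler and Seifert pairings.

We rely on the Chern character of Polishchuk--Vaintrob \cite{PVChern} and on the
exceptional collections of Favero--Kaplan--Kelly \cite{FKK}. Our polydisc model
is in the spirit of Pham's description of the vanishing cycles of a Fermat
polynomial \cite{Ph}. The topological class of a matrix factorization is
constructed by Brown \cite{Br} and, for general Landau--Ginzburg models, by
Shoemaker \cite{Sh}. We use the equivariant form of that construction, together
with a comparison theorem of Halpern-Leistner--Pomerleano \cite{HLP}. A related
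comparison is due to Brown--Dyckerhoff \cite{BD}.

\section{Matrix factorizations}\label{s:MF}

In this section we find generators of $K_0(\MF(W))$ and compute their Chern
characters.

\subsection{The state space}
For $N\subset[n]$, let $\CC^N\subset\CC^n$ be the coordinate subspace on which
$x_j=0$ for all $j\notin N$. For $g\in G$, write $W_g$ for the restriction of $W$
to $\CC^{F_g}$, and set
\[
\Omega_g=\Omega^{|F_g|}(\CC^{F_g})\big/dW_g\wedge\Omega^{|F_g|-1}(\CC^{F_g}).
\]
The \emph{state space} is $\bigoplus_g\Omega_g^G$. Define the $2$-forms
\[
\epsilon_i=x_i^{a_i-1}\,dx_i\wedge dx_{p(i)},
\]
with $\epsilon_i=0$ if $p(i)$ is undefined. By \cite{Kre,Kra}, the forms
\[
\epsilon_M=\bigwedge_{i\in M}\epsilon_i,\qquad (g,M)\in\cc B,
\]
are a basis of $\Omega_g^G$. Let $\mu$ denote the Milnor number of $W^T$.

\begin{lemma}\label{l:count}
We have $|\cc B|=\mu$.
\end{lemma}

\begin{proof}
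Both numbers are multiplicative over the components of the graph, so we may
assume that it is connected. Note that $g_i=1$ implies $g_{p(i)}=1$. We use the
formula $\mu=\prod_j(q_j^{-1}-1)$, where the $q_j$ are the weights of $W^T$
\cite{MO}.

For the chain $1\to\dots\to n$, the set $F_g$ is a terminal segment. It admits
one set $M$ if its length is even and none otherwise. Exactly $a_1\cdots a_{n-t}$
elements of $G$ fix the last $t$ coordinates. Hence
\[
|\cc B|=\sum_{t=0}^n(-1)^ta_1\cdots a_{n-t}=\mu .
\]

For a loop, $|G|=a_1\cdots a_n-(-1)^n$ and every $g\neq1$ is narrow. The identity
admits two sets $M$ if $n$ is even and none if $n$ is odd. Hence
$|\cc B|=a_1\cdots a_n=\mu$.
\end{proof}

\subsection{Koszul factorizations}
Let $X=W^{-1}(0)$, and let $G_0^{\wt G}(X)$ be the Grothendieck group of
equivariant coherent sheaves on $X$. The cokernel functor identifies $\MF(W)$
with the equivariant singularity category of $X$ \cite{PVStacks}. Thus
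$K_0(\MF(W))$ is the quotient of $G_0^{\wt G}(X)$ by the classes of perfect
complexes. We will use the following result.

\begin{theorem}[\cite{FKK}]\label{t:FKK}
The category $\MF(W)$ has a full exceptional collection of length $\mu$. In
particular $K_0(\MF(W))\cong\ZZ^\mu$.
\end{theorem}

For $v\in\ZZ^n$, let $L^v$ be the free module of rank one whose generator has the
weight of the Laurent monomial $x^v$.

\begin{definition}
A subset $I\subset[n]$ is \emph{admissible} if it lies in the domain of $p$ and
$I\cap p(I)=\emptyset$. Equivalently, $W$ vanishes on $\CC^I$. We always write
$J=[n]\setminus I$.
\end{definition}

For $I$ admissible we have $W=\sum_{j\in J}x_jb_j$, where
\begin{equation}\label{e:b}
b_j=\begin{cases}
m_j/x_j+x_i^{a_i}&\text{if }j=p(i)\text{ with }i\in I,\\
m_j/x_j&\text{if }j\notin p(I).
\end{cases}
\end{equation}
Let $\cc E_I$ be the tensor product over $j\in J$ of the rank one factorizations
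$(x_j,b_j)$. The $j$th factor has even part $\cc O$, and its odd part has a
generator of the weight of $x_j$. Up to shift and twist, $\cc E_I$ corresponds to
the sheaf $\cc O_{\CC^I}$ in the singularity category (see \cite{Dy}).

\begin{proposition}\label{p:genA}
The classes $\cc E_I\otimes L^v$, with $I$ admissible and $v\in\ZZ^n$, generate
$K_0(\MF(W))$.
\end{proposition}

\begin{proof}
For $N\subset[n]$ let $X_N=X\cap(\CC^*)^N$. We first show that
$G_0^{\wt G}(X_N)$ is generated by the sheaves $\cc O_{X_N}\otimes L^v$.

Let $\TT=(\CC^*)^n$. Since $\det A\neq0$, the map $t\mapsto[m_i(t)^{-1}]_i$
identifies $\TT/\wt G$ with the open torus $\PP^\circ\subset\PP^{n-1}$. Therefore
\[
\TT\times^{\wt G}X_N\cong
\Bigl\{([c],x)\in\PP^\circ\times(\CC^*)^N:\sum_ic_im_i(x)=0\Bigr\}.
\]
The torus $\TT$ acts transitively on $(\CC^*)^N$, with stabilizer
$\TT'=(\CC^*)^{[n]\setminus N}$. It follows that
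$G_0^{\wt G}(X_N)=G_0^{\TT'}(Q)$, where $Q$ is the fiber over the identity of
$(\CC^*)^N$. Now $Q$ is the intersection of $\PP^\circ$ with a $\TT'$-invariant
linear subspace of $\PP^{n-1}$. By the projective bundle formula and
localization, $G_0^{\TT'}(Q)$ is generated by twists of the sheaves $\cc O_Q(r)$
by characters. The coordinate $c_1$ identifies $\cc O_Q(1)$ with a character, and
every character of $\TT'$ extends to $\TT$. This proves the claim.

Filter $X$ by the number of nonzero coordinates. The localization sequences show
that $G_0^{\wt G}(X)$ is generated by the sheaves
$\cc O_{X\cap\CC^N}\otimes L^v$, where the intersection is scheme-theoretic. If
$N$ is not admissible, then $W$ and the $x_j$ with $j\notin N$ form a regular
sequence. In that case $\cc O_{X\cap\CC^N}$ has a finite equivariant Koszul
resolution on $X$, so its class in $K_0(\MF(W))$ is zero. If $N$ is admissible,
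the sheaf is $\cc O_{\CC^N}$.
\end{proof}

\subsection{Chern character}
We let $g\in G$ act on functions by pullback, so that it acts on the generator of
$L^v$ by $g^v$. Let $\cc E$ be a factorization with odd differential $\delta$.
Its Chern character in the sector $g$ is the class in $\Omega_g$ of the top degree
part of
\[
\operatorname{str}\bigl(g\exp(d\delta)\bigr)\big|_{\CC^{F_g}} .
\]
By \cite{PVChern} this gives a homomorphism
$\ch_g\colon K_0(\MF(W))\to\Omega_g^G$. The displayed form is multiplicative under
tensor products. Sign conventions in the literature differ by a factor
$(\pm1)^{|F_g|/2}$. We fix ours by requiring that a rank one factorization $(a,b)$
with trivial action, where $a$ maps the odd part to the even part, contribute
$db\wedge da$. Define the numbers $\ch_{g,M}(\cc E)$ by
\[
\ch_g(\cc E)=\sum_M\ch_{g,M}(\cc E)\,\epsilon_M .
\]

For $I$ admissible and $i$ in the domain of $p$, set
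\[
c_i(I)=\begin{cases}
a_i&\text{if }i\in I,\\
-1&\text{if }p(i)\in I,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{p:ch}
For $I$ admissible and $(g,M)\in\cc B$,
\[
\ch_{g,M}(\cc E_I\otimes L^v)
=g^v\prod_{j\in J\setminus F_g}(1-g_j)\prod_{i\in M}c_i(I).
\]
\end{proposition}

\begin{proof}
The twist contributes $g^v$. If $j\in J\setminus F_g$, then $g$ scales both $x_j$
and $b_j$ nontrivially, so both vanish on $\CC^{F_g}$. The $j$th factor of
$\cc E_I$ then contributes $1-g_j$. If $j\in J\cap F_g$, it contributes the
restriction of $db_j\wedge dx_j$, and by \eqref{e:b},
\[
db_j\wedge dx_j=\begin{cases}
a_i\epsilon_i-\epsilon_j&\text{if }j=p(i)\text{ with }i\in I,\\
-\epsilon_j&\text{if }j\notin p(I).
\end{cases}
\]

Expand the product of these forms. In each term, every vertex $j\in J\cap F_g$
selects an edge of the graph containing $j$. A term is nonzero and of top degree
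on $\CC^{F_g}$ exactly when the selected edges partition $F_g$. Thus $\epsilon_M$
occurs exactly when each edge $i\to p(i)$ with $i\in M$ has precisely one endpoint
in $J$. The edge carries the coefficient $a_i$ if this endpoint is $p(i)$, and
$-1$ if it is $i$.
\end{proof}

\begin{corollary}\label{c:span}
The map $(\ch_{g,M})\colon K_0(\MF(W))\otimes\CC\to\CC^{\cc B}$ is an
isomorphism.
\end{corollary}

\begin{proof}
Both sides have dimension $\mu$, so it is enough to prove surjectivity. The image
is stable under twisting by the $L^v$, and is therefore the direct sum of its
projections to the sectors.

Fix $g$. Each $M'$ with $(g,M')\in\cc B$ is admissible. The square matrix
$\bigl(\ch_{g,M}(\cc E_{M'})\bigr)_{M,M'}$ is $\prod_{j\notin F_g}(1-g_j)$ times a
tensor product over the components of $F_g$. A chain contributes a nonzero
$1\times1$ matrix. A loop of length $2r$ with alternating halves $M_1,M_2$
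contributes
\[
\begin{pmatrix}
\prod_{i\in M_1}a_i&(-1)^r\\ (-1)^r&\prod_{i\in M_2}a_i
\end{pmatrix},
\]
which is invertible because every $a_i\geq2$.
\end{proof}

\section{The Milnor lattice}

In this section we construct a cycle $\gamma_I$ for each admissible set $I$, and
prove that the translates of these cycles generate $H(W^T)$.

\subsection{A polydisc model}
By quasi-homogeneity, $H(W^T)$ is the reduced homology of the Milnor fiber of
$W^T$ in degree $n-1$, so it is free of rank $\mu$. For the same reason the
condition $\re W^T>0$ may be replaced by $\re W^T>R$ for any $R>0$. As usual,
$\int_\gamma e^{-W^T}\omega$ is computed on an unbounded representative of
$\gamma$ along which $e^{-W^T}$ decays rapidly.

Let $T\subset\CC$ be the unit circle, and write $A^{-T}$ for the inverse transpose
of $A$. For $\tau\in\RR^n$ set
\[
\eta(\tau)=\ee(A^{-T}\tau)\in T^n .
\]
Then
\begin{equation}\label{e:eta}
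w_j(\eta(\tau))=\ee(\tau_j),\qquad
\eta(\tau)^{A\theta}=\ee(\langle\theta,\tau\rangle)
\quad\text{when }A\theta\in\ZZ^n .
\end{equation}
The group of diagonal symmetries of $W^T$ is $G^T=\eta(\ZZ^n)$. Similarly,
$\lambda\in\RR_{>0}^n$ acts on $\CC^n$ by
$\lambda* y=\exp(A^{-T}\log\lambda)\,y$, and
$w_j(\lambda*y)=\lambda_jw_j(y)$.

Let $D\subset\CC$ be the closed unit disc, and define
\[
Z=\bigcup_j\{y\in D^n:w_j(y)=1\},\qquad
V=\bigcup_j\{y\in\CC^n:\re w_j(y)>0\}.
\]

\begin{lemma}\label{l:model}
The inclusions induce $G^T$-equivariant isomorphisms
\[
H_n(D^n,Z)\xrightarrow{\ \cong\ }H_n(\CC^n,V)\xleftarrow{\ \cong\ }H(W^T).
\]
\end{lemma}

\begin{proof}
For a nonempty $S\subset[n]$, let $Z_S$ and $V_S$ be the intersections of the
pieces of $Z$ and $V$ indexed by $S$. Let $N$ be the set of variables occurring in
the $w_j$ with $j\in S$. These monomials define a surjective homomorphism
$T^N\to T^S$. If $K$ is its kernel, then
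\[
Z_S=D^{[n]\setminus N}\times K,\qquad
V_S\cong\CC^{[n]\setminus N}\times\RR_{>0}^N\times
\bigl(-\tfrac14,\tfrac14\bigr)^S\times K .
\]
Thus $Z_S\to V_S$ is a homotopy equivalence. The pieces of $Z$ are compact and
semialgebraic, so Mayer--Vietoris applies to both unions. It shows that $Z\to V$
is a homology isomorphism.

For the second map, consider
\[
\wt V=\{(y,\lambda)\in\CC^n\times\RR_{>0}^n:\re W^T(\lambda*y)>0\}.
\]
This is an open set which projects onto $V$ with convex fibers, so the projection
is a homotopy equivalence. The map $(y,\lambda)\mapsto(\lambda*y,\lambda)$
identifies $\wt V$ with $\{\re W^T>0\}\times\RR_{>0}^n$. Hence the slice
$\lambda=(1,\dots,1)$ is a deformation retract of $\wt V$. The inclusion
$\{\re W^T>0\}\to V$ is therefore a homotopy equivalence.
\end{proof}

\subsection{The cycles $\gamma_I$}
Let $I$ be admissible. We write the $l$th coordinate on the cube $[0,1]^n$ as
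$s_l$ if $l\in I$ and as $\tau_l$ if $l\in J$. We regard $\tau$ as a vector in
$\RR^n$ by setting $\tau_i=0$ for $i\in I$. For $i\in I$ let
\[
\zeta_i=(1-s_i)\,\ee(-\tau_{p(i)})+s_i ,
\]
a point on the chord from $\ee(-\tau_{p(i)})$ to $1$. Define
$\sigma_I\colon[0,1]^n\to D^n$ by
\[
y_j=\eta(\tau)_j\quad(j\in J),\qquad\qquad
y_i=\eta(\tau)_i\,\zeta_i\quad(i\in I).
\]
By \eqref{e:eta}, on this cube we have
\begin{equation}\label{e:woncube}
w_i=\zeta_i^{a_i},\qquad w_{p(i)}=\ee(\tau_{p(i)})\,\zeta_i,\qquad
w_j=\ee(\tau_j)
\end{equation}
for $i\in I$ and $j\in J\setminus p(I)$.

Give each facet of the cube a \emph{label} as follows. The facets $\tau_j=0$ and
$\tau_j=1$ have label $j$, the facet $s_i=1$ has label $i$, and the facet $s_i=0$
has label $p(i)$. By \eqref{e:woncube}, $w_l=1$ on every facet with label $l$. In
particular $\sigma_I$ is a cycle relative to $Z$.

\begin{definition}
Let $\gamma_I\in H(W^T)$ be the class corresponding to $(-1)^{|J|}[\sigma_I]$
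under Lemma~\ref{l:model}.
\end{definition}

\begin{proposition}\label{p:genB}
The classes $\eta(v)\gamma_I$, with $I$ admissible and $v\in\ZZ^n$, generate
$H(W^T)$.
\end{proposition}

\begin{proof}
We identify $H_n(D^n,Z)$ with the Borel--Moore homology
$H_n^{BM}(D^n\setminus Z)$. For an arbitrary $I\subset[n]$, let
$Y_I\subset D^n\setminus Z$ be the locus where $|y_l|<1$ exactly for $l\in I$. The
union of the $Y_I$ with $|I|\leq r$ is closed. By the long exact sequences of this
filtration, it suffices to prove the following two statements.
\begin{enumerate}
\item If $I$ is not admissible, then $H_n^{BM}(Y_I)=0$.
\item If $I$ is admissible, then the restrictions to $Y_I$ of the
$G^T$-translates of $\sigma_I$ generate $H_n^{BM}(Y_I)$.
\end{enumerate}
Here we use that $\sigma_I$ meets only the strata $Y_{I'}$ with $I'\subset I$.

Let $J'=J\setminus p(I)$. On $Y_I$ we have $|w_j|<1$ unless $j\in J'$. The
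monomials $w_j$ with $j\in J'$ define a surjective homomorphism $T^J\to T^{J'}$,
whose kernel $K_I$ is compact. Hence
\[
Y_I\cong \mathring D^I\times(T\setminus\{1\})^{J'}\times K_I,\qquad
H_n^{BM}(Y_I)\cong H_{n-2|I|-|J'|}(K_I).
\]
Now $n-2|I|-|J'|=|p(I)\setminus I|-|I|$. This number is zero if $I$ is admissible
and negative otherwise, which proves (1).

Suppose $I$ is admissible. Then $H_n^{BM}(Y_I)$ has one free generator for each
component of $Y_I$. The coefficient of a cycle on a component is the degree of its
projection to $\mathring D^I\times(T\setminus\{1\})^{J'}$.

The preimage of $Y_I$ under $\sigma_I$ is the open cube, which is connected. Its
projection is the proper map
\[
(s,\tau)\mapsto
\Bigl((\eta(\tau)_i\zeta_i)_{i\in I},\ (\ee(\tau_j))_{j\in J'}\Bigr).
\]
Replacing $\eta(\tau)$ by $\eta(t\tau)$, for $0\leq t\leq1$, gives a proper
homotopy. At $t=0$ the map is a homeomorphism, because each point of $\mathring D$
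lies on a unique chord ending at $1$. So $\sigma_I$ restricts to a generator on one
component of $Y_I$.

It remains to see that $G^T$ is transitive on components, that is, that its image
in $K_I$ meets every component of $K_I$. Take a point of $K_I$, and extend it to
$y\in T^n$ by choosing, for each $i\in I$, a solution $y_i$ of $w_i=1$. Then
$w_j(y)=\ee(\tau_j)$ for all $j$, for some vector $\tau$ supported on $p(I)$. The
path $y\,\eta(-t\tau)$, $0\leq t\leq1$, projects into $K_I$ and ends in $G^T$.
This proves (2).
\end{proof}

\section{Periods}

In this section we compute the exponential periods of $\gamma_I$ and prove the
main theorem. Fix an admissible set $I$ and a pair $(g,M)\in\cc B$. Let $\theta$
be as in \eqref{e:theta}, and write $k=A\theta$, $F=F_g$ and
$\omega=\omega_{g,M}$.

\subsection{The Gamma factors}
We begin by removing the exponential from the integral.

\begin{proposition}\label{p:stokes}
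We have
\[
\int_{\gamma_I}e^{-W^T}\omega
=(-1)^{|J|}\prod_{j=1}^n\Gamma(1+\theta_j)\int_{\sigma_I}\omega .
\]
\end{proposition}

\begin{proof}
We first extend $\sigma_I$ to an unbounded cycle. For $u\in\RR^n$, let $\bar u$ be
the nearest point of $[0,1]^n$. For each facet of the cube, consider the distance
by which $u$ lies beyond its hyperplane, taken to be zero if $u$ is on the same
side as the cube. Let $r_l(u)$ be the sum of these distances over the facets with
label $l$, and put
\[
\wt\sigma(u)=\bigl(e^{r_1(u)},\dots,e^{r_n(u)}\bigr)*\sigma_I(\bar u).
\]
If $r_l(u)>0$, then $\bar u$ lies on a facet with label $l$, so
$w_l(\wt\sigma(u))=e^{r_l(u)}$. Otherwise $w_l(\wt\sigma(u))\in D$. Thus
$\wt\sigma$ maps the complement of the cube into $V$. Moreover $e^{-W^T}$ decays
doubly exponentially in $|u|$, while $\wt\sigma$ and its derivatives grow at most
exponentially. So $(-1)^{|J|}\wt\sigma$ is a rapid decay representative of
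$\gamma_I$.

The hyperplanes of the facets cut $\RR^n$ into $3^n$ boxes, on each of which
$\wt\sigma$ is smooth. Call $l$ \emph{outer} for a box if $r_l>0$ in its interior,
and \emph{inner} otherwise. Consider pairs
$\phi=(\phi^{\mathrm{in}},\phi^{\mathrm{out}})$, where $\phi^{\mathrm{in}}$ is an
entire function and $\phi^{\mathrm{out}}$ is holomorphic near $[1,\infty)$ and
decays exponentially along this ray. For $n$ such pairs set
\[
\Lambda(\phi_1,\dots,\phi_n)=\int_{\wt\sigma}\prod_l\phi_l(w_l)\,\omega .
\]
On each box we use $\phi_l^{\mathrm{in}}$ or $\phi_l^{\mathrm{out}}$ according to
whether $l$ is inner or outer.

Let $\xi_j$ be the diagonal linear vector field with
$\xi_jw_l=\delta_{jl}w_l$. Then $d(\iota_{\xi_j}\omega)=\theta_j\omega$. Suppose
that $\phi_j=(w\partial_w+\theta_j)\psi$ for a pair $\psi$ with
$\psi^{\mathrm{in}}(1)=\psi^{\mathrm{out}}(1)$. We claim that then
$\Lambda(\phi_1,\dots,\phi_n)=0$. Indeed, on each box the integrand is $d\beta$,
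where
\[
\beta=\psi(w_j)\prod_{l\neq j}\phi_l(w_l)\;\iota_{\xi_j}\omega .
\]
Across a wall between two boxes, at most one index $l$ changes from inner to
outer, and in that case $w_l=1$ on the wall. If $l=j$, the two forms $\beta$ agree
on the wall by the assumption on $\psi$. If $l\neq j$, both vanish there, since
$\xi_j$ is tangent to the complex hypersurface $w_l=1$ and $\omega$ is a
holomorphic $n$-form. The claim follows from Stokes' theorem.

For $t>0$ define
\[
\psi^{\mathrm{in}}(w)=\frac{1-\Gamma(1+t)}{t}
+\sum_{m\geq1}\frac{(-w)^m}{m!\,(m+t)},\qquad
\psi^{\mathrm{out}}(w)=-w^{-t}\int_w^\infty e^{-z}z^{t-1}\,dz,
\]
and for $t=0$ take the limit. For $t>0$ we have
\[
\psi^{\mathrm{in}}(1)=-\Gamma(t)+\int_0^1e^{-z}z^{t-1}\,dz
=\psi^{\mathrm{out}}(1),
\]
and by continuity the two values also agree for $t=0$. Differentiating gives
\[
(w\partial_w+t)\psi=(e^{-w},e^{-w})-(\Gamma(1+t),0).
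\]
Take $t=\theta_j$. By the claim we may replace $(e^{-w},e^{-w})$ by
$(\Gamma(1+\theta_j),0)$ in the $j$th argument of $\Lambda$, for each $j$ in turn.
After this only the central box contributes, since every other box has an outer
index.
\end{proof}

\subsection{The integral over the cube}
Set
\[
h(t)=2\pi\ii\int_0^1\ee(t\tau)\,d\tau .
\]
Then $h(0)=2\pi\ii$, and $h(t)=(\ee(t)-1)/t$ for $t\neq0$.

\begin{lemma}\label{l:cube}
We have
\[
\int_{\sigma_I}\omega=\frac1{|G|}\prod_{j\in J\setminus p(I)}h(\theta_j)
\prod_{i\in I}\frac{a_i}{k_i}\bigl(h(\theta_{p(i)})-h(-a_i\theta_i)\bigr).
\]
\end{lemma}

\begin{proof}
The coordinates $y_j$ with $j\in J$ depend only on $\tau$, so the Jacobian matrix
of $\sigma_I$ is block triangular. The principal submatrix $A_{II}$ is diagonal,
because $I$ is admissible. Jacobi's identity for complementary minors therefore
gives
\[
\det\Bigl(\frac{\partial\log y_j}{\partial\tau_l}\Bigr)_{j,l\in J}
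=(2\pi\ii)^{|J|}\det\bigl((A^{-T})_{JJ}\bigr)
=(2\pi\ii)^{|J|}\,\frac{\prod_{i\in I}a_i}{|G|}.
\]
Integrating first in the variables $s_i$ and using \eqref{e:eta}, we obtain
\[
\int_{\sigma_I}\omega=\frac{(2\pi\ii)^{|J|}}{|G|}
\int_{[0,1]^J}\ee(\langle\theta,\tau\rangle)
\prod_{i\in I}\frac{a_i}{k_i}\bigl(1-\ee(-k_i\tau_{p(i)})\bigr)\,d\tau .
\]
This is a product of one-variable integrals, and
$\theta_{p(i)}-k_i=-a_i\theta_i$.
\end{proof}

\begin{proposition}\label{p:period}
For every $v\in\ZZ^n$,
\[
\int_{\eta(v)\gamma_I}e^{-W^T}\omega
=\frac{(2\pi\ii)^{|M|}}{|G|}\prod_{j\notin F}\Gamma(\theta_j)\cdot
\ch_{g,M}(\cc E_I\otimes L^v).
\]
\end{proposition}

\begin{proof}
By \eqref{e:eta} we have $\eta(v)^*\omega=g^v\omega$, so we may assume $v=0$. The
product in Lemma~\ref{l:cube} has one factor for each $j\in J$. Its values are as
follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
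& j\notin F & j\in M & j\in p(M)\\ \hline
j\notin p(I) & (g_j-1)/\theta_j & 2\pi\ii & 0\\
j=p(i),\ i\in I & (g_j-1)/(\theta_i\theta_j) & 2\pi\ii/\theta_i & -2\pi\ii\,a_i
\end{array}
\]
The first row is immediate. For the second row we use
$k_i=a_i\theta_i+\theta_j$. If $j\notin F$, then $i\notin F$ and
$\ee(-a_i\theta_i)=g_j$, so the factor is
\[
\frac{a_i}{k_i}(g_j-1)\Bigl(\frac1{\theta_j}+\frac1{a_i\theta_i}\Bigr)
=\frac{g_j-1}{\theta_i\theta_j}.
\]
If $j\in M$, then $\theta_j=0$ and $a_i\theta_i=k_i$ is a positive integer. If
$j\in p(M)$, then $i\in M$, so $\theta_i=0$ and $\theta_j=k_i=1$. This gives the
remaining two entries.

Each $\theta_l$ with $l\notin F$ occurs exactly once as a denominator, and every
other denominator equals $1$. Also $\Gamma(1+\theta_l)=1$ for $l\in F$.
Multiplying by $\prod_l\Gamma(1+\theta_l)$ thus turns the denominators into
$\prod_{l\notin F}\Gamma(\theta_l)$.

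Next we group the numerators with $j\in J\cap F$ according to the edge
$i\to p(i)$, $i\in M$, which contains $j$. If $i\in I$, the edge contributes
$-2\pi\ii\,a_i$. If $p(i)\in I$, it contributes $2\pi\ii$. If both endpoints lie
in $J$, it contributes $0$. In every case the contribution is $-2\pi\ii\,c_i(I)$.
Proposition~\ref{p:stokes} now gives
\[
\int_{\gamma_I}e^{-W^T}\omega
=\frac{(-1)^{|J|}(-2\pi\ii)^{|M|}}{|G|}\prod_{l\notin F}\Gamma(\theta_l)
\prod_{j\in J\setminus F}(g_j-1)\prod_{i\in M}c_i(I).
\]
When the last product is nonzero we have $|J\cap F|=|M|$, so that
$(-1)^{|J|+|M|}=(-1)^{|J\setminus F|}$. The result follows by comparison with
Proposition~\ref{p:ch}.
\end{proof}

\subsection{The Gamma conjecture}

\begin{theorem}\label{t:main}
There is a unique isomorphism $\mir\colon K_0(\MF(W))\to H(W^T)$ satisfying
\eqref{e:main}. It is given by
\[
\mir(\cc E_I\otimes L^v)=\eta(v)\gamma_I .
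\]
\end{theorem}

\begin{proof}
Let $\Psi\colon K_0(\MF(W))\to\CC^{\cc B}$ be given by the right side of
\eqref{e:main}, and let $\Pi\colon H(W^T)\to\CC^{\cc B}$ be given by the periods of
the forms $e^{-W^T}\omega_{g,M}$. Proposition~\ref{p:period} says that
\[
\Psi(\cc E_I\otimes L^v)=\Pi(\eta(v)\gamma_I).
\]
By Propositions~\ref{p:genA} and~\ref{p:genB}, the maps $\Psi$ and $\Pi$ therefore
have the same image. By Corollary~\ref{c:span} this image spans $\CC^{\cc B}$, so
it has rank at least $\mu$. Both sources are free of rank $\mu$, so both maps are
injective. The required isomorphism is $\Pi^{-1}\circ\Psi$, and it is unique
because $\Pi$ is injective.
\end{proof}

By \eqref{e:eta}, the transformation $\eta(t,\dots,t)$ multiplies $W^T$ by
$\ee(t)$. Hence $\eta(1,\dots,1)$ is the classical monodromy, and under $\mir$ it
corresponds to twisting by the canonical bundle $L^{(1,\dots,1)}$.

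\begin{example}
Let $W=x_1^2x_2+x_2^2x_1$, a loop with $|G|=3$ and $\mu=4$. The broad sector $g=1$
has the two forms $y_2\,dy_1\wedge dy_2$ and $y_1\,dy_1\wedge dy_2$. Their
exponential periods over $\gamma_\emptyset$, $\gamma_{\{1\}}$ and $\gamma_{\{2\}}$
are
\[
(0,0),\qquad \tfrac{2\pi\ii}{3}(2,-1),\qquad \tfrac{2\pi\ii}{3}(-1,2).
\]
These match the Chern characters $0$, $2\epsilon_1-\epsilon_2$ and
$2\epsilon_2-\epsilon_1$ of the origin and the two coordinate axes.
\end{example}

\section{Topological $K$-theory}\label{s:top}

In this section we transfer Theorem~\ref{t:main} to the group $\cc K^0_G(W)$.

Let $C=\wt G\cap T^n$ be the maximal compact subgroup of $\wt G$, and let
$U=\CC^n\setminus X$. Resolving a sheaf on $X$ by vector bundles on $\CC^n$, and
then restricting, gives homomorphisms
\begin{equation}\label{e:two}
G_0^{\wt G}(X)\to K^0_C(\CC^n,U)\to\cc K^0_G(W).
\end{equation}
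The category of equivariant perfect complexes on $X$ has a full, infinite,
exceptional collection consisting of the distinct sheaves $\cc O_X\otimes L^v$.
This is because $\wt G$ is diagonalizable and contains a one-parameter subgroup
acting with positive weights.

The image of $\cc O_X$ under \eqref{e:two} is pulled back along $W$ from the pair
$(\CC,\{\re z<0\})$. It therefore vanishes, as in \cite{Sh}. The same then holds
for its twists, so \eqref{e:two} descends to a homomorphism
\[
\alpha\colon K_0(\MF(W))\to\cc K^0_G(W).
\]

We use Blanc's topological $K$-theory $K^{\mathrm{top}}$ of dg categories over
$\CC$ \cite{Bl}. It is a localizing invariant which commutes with filtered
colimits, receives a natural map from algebraic $K$-theory, and takes the value
$KU$ on a point. By \cite{HLP}, its value on the category of equivariant coherent
complexes on $X$ is the $C$-equivariant Borel--Moore $K$-homology of $X$. That is,
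\[
K_0^{\mathrm{top}}\bigl(\mathrm D^b[X/\wt G]\bigr)\cong K^0_C(\CC^n,U),
\]
compatibly with the maps from $G_0^{\wt G}(X)$.

\begin{proposition}\label{p:alpha}
The map $\alpha$ is an isomorphism.
\end{proposition}

\begin{proof}
Consider the localization sequence
\[
\operatorname{Perf}[X/\wt G]\to\mathrm D^b[X/\wt G]\to\MF(W).
\]
Both outer categories have full exceptional collections, by the discussion above
and Theorem~\ref{t:FKK}. So $K_0\to K_0^{\mathrm{top}}$ is bijective for both of
them, and it is therefore surjective for the middle one. Thus the first map in
\eqref{e:two} is onto.

We have $U=C\times_G W^{-1}(\RR_{<0})$, and $W^{-1}(\RR_{<0})$ is a $G$-equivariant
deformation retract of $\{\re W<0\}$. Hence the restriction
\[
K_C^*(U)\to K_G^*(\{\re W<0\})
\]
is an isomorphism. The restriction $R(C)\to R(G)$ of representation rings is onto.
By the four lemma, applied to the long exact sequences of the two pairs, the
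second map in \eqref{e:two} is onto. So $\alpha$ is surjective.

The equivariant topological Chern character \cite{AS} is an isomorphism
\begin{equation}\label{e:chtop}
\cc K_G^0(W)\otimes\CC\cong
\bigoplus_{g\in G}H^{\mathrm{ev}}\bigl(\CC^{F_g},\{\re W_g<0\};\CC\bigr)^G .
\end{equation}
The cohomology of the $g$th pair is concentrated in degree $|F_g|$, where it is
isomorphic to $\Omega_g$ as a representation of $G$. Since $|F_g|$ is even for all
$(g,M)\in\cc B$, the group $\cc K_G^0(W)$ has rank $|\cc B|=\mu$. A surjection from
$\ZZ^\mu$ onto a group of rank $\mu$ is an isomorphism.
\end{proof}

We follow the convention of Section~\ref{s:MF} for the action of $g$. Then
\eqref{e:chtop} and Corollary~\ref{c:span} both decompose
$K_0(\MF(W))\otimes\CC$ into the eigenspaces on which $L^v$ acts by $g^v$. So the
$g$th summand of \eqref{e:chtop} has a unique identification with $\Omega_g^G$
under which the two Chern characters agree. In a narrow sector this is the
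identity of $\CC$, since both are the supertrace of $g$ at the origin. Write
$\ch^{\mathrm{top}}_{g,M}$ for the resulting components of \eqref{e:chtop}.
Theorem~\ref{t:main} and Proposition~\ref{p:alpha} give the following.

\begin{corollary}\label{c:top}
The group $\cc K_G^0(W)$ is torsion-free, and the Gamma-modified Chern character
\[
\kappa\mapsto\Bigl(\frac{(2\pi\ii)^{|F_g|/2}}{|G|}
\prod_{j\notin F_g}\Gamma(\theta_j)\cdot
\ch^{\mathrm{top}}_{g,M}(\kappa)\Bigr)_{(g,M)\in\cc B}
\]
maps it isomorphically onto the lattice of exponential periods of $H(W^T)$.
\end{corollary}

\begin{thebibliography}{KKP08}

\bibitem[AS89]{AS} M.~Atiyah and G.~Segal, \emph{On equivariant Euler
characteristics}, J. Geom. Phys. \textbf{6} (1989).

\bibitem[BH93]{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction
of mirror manifolds}, Nuclear Phys. B \textbf{393} (1993).

\bibitem[Bla16]{Bl} A.~Blanc, \emph{Topological K-theory of complex noncommutative
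spaces}, Compos. Math. \textbf{152} (2016).

\bibitem[Bro16]{Br} M.~K. Brown, \emph{Kn\"orrer periodicity and Bott
periodicity}, Doc. Math. \textbf{21} (2016).

\bibitem[BD20]{BD} M.~K. Brown and T.~Dyckerhoff, \emph{Topological K-theory of
equivariant singularity categories}, Homology Homotopy Appl. \textbf{22} (2020).

\bibitem[CIR14]{CIR} A.~Chiodo, H.~Iritani and Y.~Ruan,
\emph{Landau--Ginzburg/Calabi--Yau correspondence, global mirror symmetry and
Orlov equivalence}, Publ. Math. IH\'ES \textbf{119} (2014).

\bibitem[Dyc11]{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of
matrix factorizations}, Duke Math. J. \textbf{159} (2011).

\bibitem[FKK23]{FKK} D.~Favero, D.~Kaplan and T.~L. Kelly, \emph{Exceptional
collections for mirrors of invertible polynomials}, Math. Z. \textbf{304} (2023).

\bibitem[HLP20]{HLP} D.~Halpern-Leistner and D.~Pomerleano, \emph{Equivariant
Hodge theory and noncommutative geometry}, Geom. Topol. \textbf{24} (2020).

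\bibitem[Iri09]{Ir} H.~Iritani, \emph{An integral structure in quantum cohomology
and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009).

\bibitem[KKP08]{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev, \emph{Hodge
theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. \textbf{78}
(2008).

\bibitem[Kra09]{Kra} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror
symmetry}, arXiv:0906.0796.

\bibitem[Kre94]{Kre} M.~Kreuzer, \emph{The mirror map for invertible LG models},
Phys. Lett. B \textbf{328} (1994).

\bibitem[KS92]{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of
quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992).

\bibitem[MZ20]{MZ} T.~Milanov and C.~Zha, \emph{Integral structure for simple
singularities}, SIGMA \textbf{16} (2020).

\bibitem[MO70]{MO} J.~Milnor and P.~Orlik, \emph{Isolated singularities defined by
weighted homogeneous polynomials}, Topology \textbf{9} (1970).

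\bibitem[OT22]{OT} T.~Otani and A.~Takahashi, \emph{Gamma integral structure for
an invertible polynomial of chain type}, Adv. Math. \textbf{409} (2022).

\bibitem[Pha65]{Ph} F.~Pham, \emph{Formules de Picard--Lefschetz
g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France
\textbf{93} (1965).

\bibitem[PV11]{PVStacks} A.~Polishchuk and A.~Vaintrob, \emph{Matrix
factorizations and singularity categories for stacks}, Ann. Inst. Fourier
\textbf{61} (2011).

\bibitem[PV12]{PVChern} A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and
Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J.
\textbf{161} (2012).

\bibitem[Sho26]{Sh} M.~Shoemaker, \emph{A topological Chern character for matrix
factorizations}, arXiv:2607.21788.

\end{thebibliography}

\end{document}
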